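\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rate of Decay of the Measure of Feigenbaum Julia Sets with growing criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin and \'Swi\k{a}tek proved that the Julia set of the period-doubling map with a flat critical point has area zero, and that the area for critical order $\ell$ tends to zero. We find one exponent $\beta\in(0,1)$ which governs both limits. The $r$-neighborhood of the limit Julia set has area comparable to $(\log 1/r)^{-\beta}$, and the area for order $\ell$ is at most $\ell^{-\beta+o(1)}$. This bound is attained if $\beta<3/4$, while for $\beta>3/4$ the area vanishes for all large $\ell$.
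\end{abstract}

\section{Introduction}

Let $J_\ell$ be the Julia set of the fixed point of period-doubling renormalization of even order $\ell$, and $J_\infty$ that of the limit map. The main theorem of~\cite{LS3} says that $J_\infty$ has area zero, and by semicontinuity the area of $J_\ell$ tends to zero. Neither statement comes with a rate. Later, Dudko and Sutherland~\cite{DS}, using the theory of~\cite{AL} and a computer, showed that $J_2$ has area zero. In~\cite{LS4} positivity of the area of $J_\ell$ is related to the sign of a drift $\vartheta(\ell)$, and the limit of the drifts is studied.

In this paper we determine the size of $J_\infty$ on the logarithmic scale, and we prove a power law for the area of $J_\ell$. Apart from the borderline case $\beta=3/4$, either the exponent of this law is optimal or the area is eventually zero. We do not decide which case occurs, so the question of zero area for large finite $\ell$ is not settled here.

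\paragraph{Outline of the proof.}
As in~\cite{BKNS,LS3}, the depth of an orbit in the tower is treated as a random walk. In Sect.~2 we induce the tower map of~\cite{LS4} to a map whose distortion is bounded uniformly in $\ell$. In Sect.~3 we show that at depths below $\ell$ the walk behaves like a Cauchy process with drift. For independent increments, the probability of survival decays with an exponent given by the positivity parameter of the stable law~\cite{Ro}, and $\beta$ is that exponent. To treat dependent increments we use powers as Lyapunov functions, compare~\cite{GMPW}, with a corrector in the manner of Gordin~\cite{Go}. Sect.~4 turns the probabilities into areas.

\subsection{Main results}

\paragraph{Notations and basic facts.}
For even $\ell$, let $H=E^\ell$ and $\tau>1$ be the Feigenbaum solution of $\tau H^2(z/\tau)=H(z)$, with $E(0)=1$ and critical point $x_0=E^{-1}(0)\in(0,1)$. The index $\ell=\infty$ refers to the limit map of~\cite{LS1}. The index is usually omitted. The map $H$ is holomorphic on a bounded open set $\Omega$, described in Fact~\ref{known}, and $J_\ell$ is the closure of the set of points whose orbits stay in $\Omega$.\footnote{The usual restriction to $\{|H|<r_0\}\Subset D(0,r_0)$ gives the same set. Indeed, if $M(r)=\sup\{|z|: z\in\Omega,\ |H(z)|\le r\}$, then $\log M$ is convex in $\log r$ for $r<\tau$. Hence $M(r)<r$ on $[r_0,\tau)$, and an orbit which stays in $\Omega$ stays in $D(0,r_0)$.} The area of a set $Z$ is written $|Z|$.

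Put $G(z)=H(z/\tau)$. For $\ell=\infty$ we have $G'(x_0)=-1$ and
\[ G^2(z)=z-\alpha(z-x_0)^3+\cdots,\qquad \alpha>0 .\]
On the ring $\Omega\setminus\tau^{-1}\overline\Omega$ define $T=\tau^{-k}H$, where $k=k(z)\in\ZZ$ is chosen to bring the point back to the ring. By~\cite[Theorem 1]{LS4}, $T$ has an absolutely continuous invariant probability $\mu_\ell$. For finite $\ell$ the drift is $\vartheta(\ell)=-\int k\,d\mu_\ell$. For $\ell=\infty$ let $\gamma_0$ be the value at $x_0$ of the density of $\mu_\infty$, and set
\[ \vartheta_0=-\frac1{\log\tau}\lim_{r\to0}\int_{|z-x_0|>r}\log\Bigl|\frac{H(z)}z\Bigr|\,d\mu_\infty ,\qquad \sigma=\frac{\pi\gamma_0}{\alpha}. \]
The proofs below show that these numbers exist and that $\sigma>0$. Our exponent is
\begin{equation}\label{beta}
\beta=\frac12-\frac1\pi\arctan\frac{\vartheta_0}{\sigma}\in(0,1).
\end{equation}

\paragraph{Statements.}

\begin{theo}\label{A}
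There is $K$ such that for all small $r>0$
\[ K^{-1}\Bigl(\log\frac1r\Bigr)^{-\beta}\le\bigl|\{z:\dist(z,J_\infty)<r\}\bigr|\le K\Bigl(\log\frac1r\Bigr)^{-\beta}. \]
The Hausdorff measure of $J_\infty$ with gauge $r^2(\log 1/r)^t$ is zero for $t<\beta$, finite for $t=\beta$, and infinite for $t>\beta$.
\end{theo}

The case $t=0$ is the main theorem of~\cite{LS3}.

\begin{theo}\label{B}
There are $K$ and numbers $\beta_\ell\to\beta$ such that for all large even $\ell$:

(a) $|J_\ell|\le K\ell^{-\beta_\ell}$;

(b) if $\beta<3/4$, then $|J_\ell|\ge K^{-1}\ell^{-\beta_\ell}$;

(c) if $\beta>3/4$, then $|J_\ell|=0$.
\end{theo}

The threshold $3/4$ comes from the next formula.

\begin{theo}\label{C}
$\displaystyle\lim_{\ell\to\infty}\vartheta(\ell)=\vartheta_0+\sigma=\sigma(1+\cot\pi\beta)$.
\end{theo}

{\bf Remark.} In Theorem 2(2) of the arXiv version of~\cite{LS4} this limit is given as $\vartheta_0$. Theorem~\ref{C} disagrees with that formula, which we do not use. The additional term has an elementary source. Near $v=z-x_0=0$ the function $-\log|H|$ is close to $\frac\ell2\log|1+2C/(\ell v^2)|$ for some $C>0$. The integral of the latter over a fixed disk centered at $0$ equals $\pi C$ for all large $\ell$, whereas its pointwise limit $C\,\Re v^{-2}$ has principal value zero.

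\section{Induced Dynamics}

From now on $\ell$ is a large even number or $\infty$. Constants $K,c>0$ and $\theta\in(0,1)$, and those implicit in $O(\cdot)$ and $\asymp$, are independent of $\ell$ and may change from line to line. We write $L=\log\tau$, $\lambda=\tau^{-1/\ell}$, $v=z-x_0$, and $\HH$ for the upper half-plane.

\subsection{Feigenbaum maps of large order}

The following is known from~\cite{EL,LS1,LS2}. See~\cite[Theorem 2]{LS3} and~\cite[Sect.~2.1]{LS4} for summaries, and~\cite[Sect.~2.4]{LS4} for the uniformity in item (4).

\begin{fact}\label{known}
(1) For finite $\ell$, $E$ maps the Jordan domain $\Omega$ conformally onto $\CC\setminus((-\infty,-\lambda^{-1}]\cup[\lambda^{-2},\infty))$. We put $P_\pm(w)=E^{-1}(\mp e^{w/\ell})$ on the strip $|\Im w|<\ell\pi$, slit along $[L,\infty)$ for $P_+$ and along $[2L,\infty)$ for $P_-$. For $\ell=\infty$, $\Omega$ is the union of two Jordan domains whose closures meet only at $x_0$. They are the images of the two slit planes under conformal maps $P_\pm$, and $P_\pm(w)\to x_0$ as $w\to\infty$. In all cases $H\circ P_\pm=\exp$.

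(2) $\Omega$ is symmetric about $\RR$, $|\partial\Omega|=0$, and $\overline\Omega\cap\RR=[y_0,\tau x_0]$ with $y_0<0$. Also $\overline\Omega\subset D(0,\tau)$ and $\overline\Omega\subset\tau\Omega\cup\{\tau x_0\}$. The map $P_-$ is decreasing from $(-\infty,2L)$ onto $(y_0,x_0)$, with $P_-(0)=0$. The map $P_+$ is increasing from $(-\infty,L)$ onto $(x_0,\tau x_0)$, with $P_+(-L)=1$.

(3) $G(P_\pm(w))=P_\mp(w-L)$. The inverse branch $g=\tau P_-\circ\log$ of $G$ fixes $x_0$, and $g(P_\mp(w-L))=P_\pm(w)$ for non-real $w$.

(4) As $\ell\to\infty$, the numbers $\tau,x_0$ converge to their values for $\ell=\infty$. So do the maps $P_\pm$, uniformly on $|\Im w|\le\ell\pi/2$.
\end{fact}

In particular, in this last strip $P_\pm(w)$ is close to $x_0$ when $|w|$ and $\ell$ are large, and it stays away from $x_0$ when $w$ is bounded. Also, the maps $G$ converge on a fixed neighborhood of $x_0$.

Put $Q=\frac\ell2(E^{-2}-1)$, so that $Q(P_\pm(w))=\frac\ell2(e^{-2w/\ell}-1)$. For $\ell=\infty$ put $Q(P_\pm(w))=-w$. On $\Omega\setminus\RR$ we choose $\sqrt{Q(z)}$ in the same half-plane as $z$.

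\begin{lem}\label{asym}
There are constants $C=C_\ell\to C_\infty=L/\alpha$ such that $F=-\sqrt C/v$ satisfies
\[ |F-\sqrt Q|\le K\bigl(1+\ell^{-1/2}\min(|F|,|Q|^{1/2})\bigr)\quad\text{on }\Omega\setminus\RR. \]
\end{lem}
\begin{proof}
Since $G'(x_0)=-\lambda$, there is a bounded real $b_\ell$ for which $p=1/v+b_\ell$ satisfies $p\circ G=-\lambda^{-1}p+O(1/p)$. Hence, near $x_0$,
\begin{equation}\label{normal}
p^2\circ G=\lambda^{-2}p^2+\alpha_\ell+O(1/p),
\end{equation}
where $\alpha_\ell\to\alpha_\infty$. Applying this twice shows that $\alpha_\infty=\alpha$.

Let $\ell$ be finite and $C=\frac\ell2(\lambda^{-2}-1)/\alpha_\ell$. We have $Q\circ G=\lambda^{-2}Q+C\alpha_\ell$. So $e=Cp^2-Q$ satisfies $e=\lambda^2e\circ G+O(|v|)$ near $x_0$.

Take $w_0$ with $0\le\Re w_0\le L$ and $0<|\Im w_0|<1$. Let $z_n=P_\pm(w_0+nL)$ with alternating signs, so that $G(z_{n+1})=z_n$. Put $n_\ell=\min(n,\ell)$. For $n\ge1$ we have $|Q(z_n)|\asymp n_\ell$ and
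\[ |e(z_n)|\le K+K\sum_{j\le n}\lambda^{2(n-j)}|z_j-x_0| .\]
By Fact~\ref{known}(4) the right side is $o(n_\ell)$ as $n_\ell\to\infty$. Thus $|z_n-x_0|\asymp n_\ell^{-1/2}$. Substituting this back gives $|e(z_n)|\le Kn_\ell^{1/2}$. Therefore $|F^2-Q|\le K(1+|Q|^{1/2})$ at all the points $z_n$.

As $\Im w_0\to0$, $\sqrt Q$ becomes purely imaginary, and $F$ lies in the same half-plane. In the limit $|F+\sqrt Q|\ge\max(|Q|^{1/2},|F-\sqrt Q|)$, and so $|F-\sqrt Q|\le K$.

As a function of $\omega=1/E$, the difference $F-\sqrt Q$ is holomorphic off $[-1,1]$, bounded near this segment, and has at most a simple pole at $\infty$. We have bounded its limit values by $K$ at all points of the segment other than $0,\pm1$. The maximum principle gives
\[ |F-\sqrt Q|\le K|\omega+\sqrt{\omega^2-1}|\le K(1+|Q/\ell|^{1/2}). \]
Since $\ell$ is large, $|Q|^{1/2}$ can be replaced here by $|F|$. The case $\ell=\infty$ follows by passing to the limit.
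\end{proof}

The lemma gives $|\Re F|\le K$ on $\partial\Omega\setminus\{x_0\}$. So the two disks $\pm\Re F>K$ lie in $\Omega$, that is,
\begin{equation}\label{cusp}
|\Re v|\le K|v|^2\qquad\text{for }z\notin\Omega .
\end{equation}

\begin{lem}\label{deriv}
If $|\Im w|\le\ell\pi/2$ and $\dist(w,[0,\infty))\ge1$, then
\[ |P_\pm'(w)|\le K\min(|w|,\ell)^{-3/2}e^{-|\Re w|/\ell}. \]
\end{lem}
\begin{proof}
By Lemma~\ref{asym}, at $z=P_\pm(w)$ we have
\[ |v|^{-2}\asymp|Q|\asymp\min(|w|,\ell)\max(1,e^{-2\Re w/\ell}). \]
If $\Re w\le K$, the claim follows from Koebe's estimate $|P_\pm'(w)|\le K|v|/\min(|w|,\ell)$, as $P_\pm$ omits $x_0$. In particular $q_\pm=p^2\circ P_\pm$ has bounded derivative at such points with $|\Re w|\le K$.

For larger $\Re w$, differentiation of~(\ref{normal}) gives
\[ q_\pm'(w)=\lambda^2(1+O(|v|^3))\,q_\mp'(w-L). \]
Iterating $n=\Re w/L+O(1)$ times we get $|q_\pm'(w)|\le K\lambda^{2n}\exp(Kn\ell^{-3/2})\le K\lambda^n$. Finally, $|P_\pm'|\asymp|v|^3|q_\pm'|$.
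\end{proof}

\subsection{Tower dynamics}

We identify $z$ with $\bar z$. Thus maps are followed by a reflection when needed to land in $\HH$, and univalent maps may be anti-conformal. Put $A=\HH\cap\Omega\setminus\tau^{-1}\overline\Omega$. Points of $\tau^{1-d}A$ are said to have \emph{depth} $d$. Almost every point has a depth, which is positive exactly when the point is in $\Omega$.

Let $\log_m$ be the branch of $\log z$ or $\log\bar z$ which maps $\HH$ onto the strip $m\pi<\Im w<(m+1)\pi$. A \emph{letter} is a triple $a=(\pm,m,k)$ with $0\le m<\ell/2$ and $k\in\ZZ$, other than $(-,0,k)$ with $k\le0$. It defines the univalent map
\[ \phi_a:\HH\to\HH,\qquad \phi_a(z)=P_\pm(kL+\log_mz). \]
By Fact~\ref{known}(3), the images of $A$ under the excluded triples fill $\HH\cap\tau^{-1}\Omega$ up to a null set. So the cells $\phi_a(A)$ partition $A$ up to a null set, and $T=\phi_a^{-1}$ on $\phi_a(A)$. Almost every point of $A$ has an itinerary $a_1a_2\ldots$. A \emph{word} is a composition $\Phi=\phi_{a_1}\circ\dots\circ\phi_{a_n}$, $n\ge0$, and we say that it ends with $a_n$.

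Since $G(\Omega)\subset\Omega$, induction gives $H^{2^n}(z)=\tau^{-n}H(\tau^nz)$ on $\tau^{-n}\Omega$, with all earlier iterates in $\Omega$. So the orbit of $\tau^{1-d}z$ passes through the depths $d$, $d-k_1$, $d-k_1-k_2,\dots$ given by the itinerary of $z$. It stays in $\Omega$ if and only if all these numbers are positive.

Two letters need special care:
\[ \pp=(-,0,1),\quad \phi_\pp(z)=\tau^{-1}g(\tau z),\qquad\text{and}\qquad \rr=(+,0,-1),\quad \phi_\rr(1)=1 .\]
Call a map of $\HH$ \emph{regular} on an open interval $I$ if it extends univalently to $\CC_I=(\CC\setminus\RR)\cup I$.

\begin{lem}\label{regular}
Every word is regular on $(-\infty,0)$, $(\tau^{-1},1)$ and $(1,\tau)$. If it ends with $\pp$, it is regular on $(\tau^{-1},\tau)$. Otherwise it is regular on $(\tau^{-2},\tau^{-1})$.
\end{lem}
\begin{proof}
We use induction on the length. Let $\Phi=\Psi\circ\phi_a$ with $a=(\pm,m,k)$. The map $\Psi\circ P_\pm$ is univalent on $0<\Im w<\ell\pi$. The continuation of $\log_m$ to $\CC_{(-\infty,0)}$ takes values in this strip. So does its continuation to $\CC_{(0,\infty)}$ if $m\ge1$. It remains to treat positive intervals for $m=0$. Then $\Phi(z)=\Psi_\pm(\tau^kz)$, where $\Psi_\pm=\Psi\circ P_\pm\circ\log$.

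Each $\Psi\circ g^n$ is regular on $(-\infty,0)$: by induction if $n=0$, and by the preceding argument if $n\ge1$. The map $P_-\circ\log$ sends $\CC_{(1,\tau^2)}$ into $\CC_{(-\infty,0)}$. Hence, by Fact~\ref{known}(3), $\Psi_-$ is regular on $(\tau^n,\tau^{n+2})$ for even $n\ge0$, and $\Psi_+$ for odd $n\ge1$.

Further, $P_+\circ\log$ sends $(0,\tau^{-1})$ into $(\tau^{-1},1)$ and $(\tau^{-1},\tau)$ into $(1,\tau)$, and likewise for the slit planes. So $\Psi_+$ is regular on every $(\tau^j,\tau^{j+1})$, $j\in\ZZ$. Since $k\ge1$ for the sign $-$, all claims follow.
\end{proof}

\subsection{Further inducing}

Put $B_\pp=A\setminus\phi_\pp(A)$, $B_\rr=A\setminus\phi_\rr(A)$ and $B=B_\pp\cap B_\rr$. By Fact~\ref{known}, $A$ comes close to $\RR$ only near
\[ [y_0,y_0/\tau]\cup\{x_0/\tau\}\cup[x_0,\tau x_0]. \]
The set $B_\pp$ avoids a fixed neighborhood of $x_0/\tau$, and $B_\rr$ avoids a fixed neighborhood of $1$. Lemma~\ref{regular} and Koebe's theorem now give
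\begin{equation}\label{dist}
\Bigl|\log\frac{|\Phi'(z)|}{|\Phi'(z')|}\Bigr|\le K|z-z'|,\qquad |\Phi(z)-\Phi(z')|\le K|\Phi(B)|^{1/2}|z-z'| .
\end{equation}
This holds on $B_\pp$ if the word $\Phi$ ends with $\pp$, and on $B_\rr$ otherwise. Indeed, $z$ and $z'$ can be joined in $\HH$ by a path of length at most $K|z-z'|$ which stays away from the real points not covered by the lemma. In particular (\ref{dist}) holds on $B$ for all words.

\begin{lem}\label{areas}
For $a=(\pm,m,k)\ne\pp$, $j\ge0$ and $n\ge1$,
\[ |\phi_a\phi_\rr^j(A)|\le \frac{Ke^{-c(|k|+j)/\ell}}{(1+m+|k|)^3(1+j)^2},\qquad |\phi_\pp^n(B_\pp)|\le \frac{Ke^{-cn/\ell}}{n^3}. \]
Almost no itinerary contains an infinite run of $\pp$ or of $\rr$.
\end{lem}
\begin{proof}
The maps $g^n$ are regular on $(-\infty,0)$ and $(1,\tau^2)$, and $g^n(P_-(w))=P_\pm(w+nL)$. By Lemma~\ref{deriv} and Koebe's theorem,
\begin{equation}\label{gn}
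|(g^n)'|^2\le Kn^{-3}e^{-cn/\ell}
\end{equation}
on any bounded subset of $\HH$ at a fixed distance from $[0,1]\cup[\tau^2,\infty)$. Applied to $\tau B_\pp$, this gives the second estimate.

The map $\phi_\rr$ sends $\CC_{(0,\tau^2)}$ into a compact part of itself, uniformly in $\ell$. So $\phi_\rr^j(A)\subset D(1,K\theta^j)$. Lemma~\ref{deriv} gives $|\phi_a'(i)|^2\le K(1+m+|k|)^{-3}e^{-c|k|/\ell}$, and $\phi_a$ has bounded distortion on $A$ away from $1$. If $\phi_a$ is regular on $(\tau^{-1},\tau)$, the first estimate follows.

By the proof of Lemma~\ref{regular}, the remaining letters have $k\ge1$ and $\phi_a=g^{k-1}\circ g\circ P_-\circ\log$. For large $j$, the map $g\circ P_-\circ\log$ sends $\phi_\rr^j(A)$ into
\[ \tau P_-\bigl(\{\Re w<-cj,\ 0<\Im w<\pi\}\bigr). \]
This set is close to $\tau x_0$ and has area at most $Kj^{-2}e^{-cj/\ell}$ by Lemma~\ref{deriv}. Now apply~(\ref{gn}) to $g^{k-1}$. This proves the first estimate, and excludes infinite runs of $\rr$.

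By~(\ref{gn}) and the Borel--Cantelli lemma, almost every $z$ with itinerary $\pp\pp\ldots$ has $T^nz\to x_0/\tau$. Then $G^n(\tau z)\to x_0$ outside $\Omega$. For finite $\ell$ this is impossible since $x_0\in\Omega$. For $\ell=\infty$, (\ref{normal}) would give $\Re p^2\to+\infty$ along the orbit, contrary to~(\ref{cusp}).
\end{proof}

Cut each itinerary into \emph{phrases}. A phrase is a maximal run $\pp^n$, or a string $a\rr^j$ with $a\ne\pp$ and $j\ge0$ maximal. Let $z$ be uniformly distributed in $A$. Given its first several phrases, which form a word $\Phi$, the point $\Phi^{-1}(z)$ has density proportional to $|\Phi'|^2$ on $B_\pp$ or on $B_\rr$. By~(\ref{dist}) this density is $\asymp1$. Consequently, the point is in $B$ with conditional probability at least $c$. Also, the next phrase has more than $n$ letters with conditional probability at most $Kn^{-2}e^{-cn/\ell}$.

Let $\mathcal T=T^N$ be the first return map to $B$, and call the strings of letters read by $\mathcal T$ \emph{blocks}. The number of phrases in a block has a geometric tail. By Minkowski's inequality,
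\begin{equation}\label{N}
\int_BN^{4/3}\le K,\qquad \int_BN^2\le K\ell .
\end{equation}
Integrals are taken with respect to area unless stated otherwise. The same bounds hold for the time of first entry from $A$ into $B$.

Every branch of $\mathcal T$ is onto $B$. Since no block has conditional probability close to $1$, (\ref{dist}) shows that words of $n$ blocks contract distances in $B$ by $K\theta^n$. For full-branch expanding maps, the transfer operator converges exponentially in the Lipschitz norm, with constants depending only on the bounds for diameter, expansion and distortion~\cite{KKM}. We apply this to a fixed iterate of $\mathcal T$. Thus $\mathcal T$ is ergodic, it has an invariant probability density $f_*\asymp1$ with $\|f_*\|\le K$, and its transfer operator $\mathcal L$ satisfies
\begin{equation}\label{mix}
\Bigl\|\mathcal L^nf-f_*\int_Bf\Bigr\|\le K\theta^n\|f\| .
\end{equation}
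Here $\|f\|$ is the sum of the supremum and the Lipschitz constant on $B$.

By Fact~\ref{known}(4), $|B_\ell\triangle B_\infty|\to0$. Moreover, the first block of almost every point of $B_\infty$ is the same for all large $\ell$. Extend the densities $f_{*,\ell}$ to uniformly Lipschitz functions on $\CC$. Any limit $f$ is a probability density on $B_\infty$ with $f\ge\mathcal L_\infty f$, hence it is invariant. So $f_{*,\ell}\to f_{*,\infty}$ uniformly on $\overline{B_\infty}$.

\section{Drift Estimates}

\subsection{The drift function}

Let $X=-(k_1+\dots+k_N)$ be the change of depth over the first block. Lemma~\ref{areas} and~(\ref{N}) give
\begin{equation}\label{tail}
|\{|X|>t\}|\le K/t,\qquad \int_BX^2\le K\ell .
\end{equation}
Fix a small half-disk $D=\HH\cap\{|v|<\delta\}$ which misses the cells of $\pp$ and $\rr$. Put $\kappa=C/L$, so that $\kappa_\infty=1/\alpha$. On $D$ define
\[ Y=\kappa\,\Re v^{-2},\qquad \tilde Y=\frac{\ell}{2L}\log\Bigl|1+\frac{2C}{\ell v^2}\Bigr| , \]
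with $\tilde Y=Y$ if $\ell=\infty$. Extend $X,N,Y,\tilde Y$ by zero to $B\cup D$, and put $R=X-\tilde Y$. With $v_\ell=i\sqrt{2C/\ell}$ we have
\begin{equation}\label{YY}
|\tilde Y-Y|\le K\ell^{-1}|v|^{-4}\qquad\text{for }|v|\ge2|v_\ell| .
\end{equation}

\begin{lem}\label{rem}
$\int|R|^{4/3}\le K$.
\end{lem}
\begin{proof}
On $B$ we have $X=-L^{-1}\log|H|+O(N)$, and $\log|H|$ is bounded on $B\setminus D$. So it is enough to estimate $\one_B\log|H|+L\tilde Y$ on $D$.

Let $\chi(u)=\frac\ell2\log|1+2u^2/\ell|$, or $\chi(u)=\Re u^2$ if $\ell=\infty$. Then $-\log|H|=\chi(\sqrt Q)$, $L\tilde Y=\chi(F)$, and $|\nabla\chi(u)|=2|u|/|1+2u^2/\ell|$. By Lemma~\ref{asym},
\[ |\chi(\sqrt Q)-\chi(F)|\le K\bigl(|v|^{-1}+|v-v_\ell|^{-1}\bigr) \]
on $B\cap D$, outside a disk $|v-v_\ell|\le K/\ell$. The right side is bounded in $L^{4/3}$.

Let $Z$ be the union of that disk and $D\setminus B$. Almost every point of $D\setminus B$ is outside $\Omega$, where~(\ref{cusp}) holds, or in $\tau^{-1}\Omega$. In the second case it is $P_-(w)$ with $|\Im w|\le\pi$ and $\Re w<-1$. Then $|\arg Q|\le K/\min(|w|,\ell)$, and Lemma~\ref{asym} gives $|\Im v|\le K(|v|^2+|v|\ell^{-1/2})$. Therefore
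\[ |Z\cap\{|v|<r\}|\le Kr^3\qquad\text{for }r\ge|v_\ell| .\]
On $Z\cap\{|v|\ge2|v_\ell|\}$ our function is $O(|v|^{-2})$, so it is bounded in $L^{4/3}$ there. The rest of $Z$ has area $O(\ell^{-3/2})$. The $L^{12}$ norms of $\tilde Y$ and $\one_B\log|H|$ are $O(\ell)$, by scaling and by Lemma~\ref{areas} respectively. H\"older's inequality finishes the proof.
\end{proof}

A Lipschitz function $f$ on $B$ has a value at $x_0\in\overline B$. Extend $f$ to $D\setminus B$ by this value, and define
\[ \mathcal S(f)=\frac\pi2\kappa f(x_0),\qquad \mathcal D(f)=\int fR+\int(f-f(x_0))Y .\]
These linear functionals are bounded by $K\|f\|$. Define $\beta_\ell\in(0,1)$ by
\[ \cot\pi\beta_\ell=\mathcal D(f_*)/\mathcal S(f_*). \]
Since $R_\ell\to R_\infty$ almost everywhere, Lemma~\ref{rem} shows that $\mathcal D(f_*)$ converges as $\ell\to\infty$. So does $\mathcal S(f_*)$, and hence $\beta_\ell\to\beta_\infty$.

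Regard $\mu_\ell$ as a measure on $A$. Its density on $B$ is $\mu_\ell(B)f_*$. Let $\ell=\infty$. Since $Y$ has mean zero on half-circles, $\mathcal D(f_*)$ is the principal value of $\int f_*X$. By Kac's formula, $\mu_\infty(B)\mathcal D(f_*)$ is the principal value of $-\int k\,d\mu_\infty$. Also $kL=\log|H(z)/z|+\log|z|-\log|Tz|$, and the last two terms are bounded and have equal means. Folding the ring onto $A$ doubles the density. Thus
\begin{equation}\label{ident}
\mu_\infty(B)\mathcal D(f_*)=\vartheta_0,\qquad \mu_\infty(B)\mathcal S(f_*)=\sigma,\qquad \beta_\infty=\beta .
\end{equation}

\begin{lem}\label{mean}
For finite $\ell$, $\ \int_BfX=\mathcal D(f)+\mathcal S(f)+O(\ell^{-1/2}\|f\|)$.
\end{lem}
\begin{proof}
For $|a|<\delta$, the integral of $\log|1-a/v|$ over $|v|<\delta$ is $\pi|a|^2/2$. Taking $a=\pm v_\ell$ we get $\int_D\tilde Y=\pi\kappa/2$. So the error equals $\int(f-f(x_0))(\tilde Y-Y)$. By scaling and~(\ref{YY}), $\int|v|\,|\tilde Y-Y|\le K\ell^{-1/2}$.
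\end{proof}

Call a block started at depth $d$ \emph{safe} if the depth is positive after each of its letters. All these depths are within $N$ of $d+X$. For $0<s<1$ put
\[ \Lambda_s=s(\mathcal D-\cot(\pi s)\,\mathcal S). \]
Note that $\Lambda_s(f_*)$ has the sign of $s-\beta_\ell$.

\begin{prop}\label{gen}
For each compact $I\subset(0,1)$ there is $\eta>0$ such that for $s\in I$ and $1\le d\le c\ell$,
\[ \int_Bf\cdot\bigl((d+X)^s\one_{\rm safe}-d^s\bigr)=d^{s-1}\Bigl(\Lambda_s(f)+O\bigl(\|f\|(d^{-\eta}+(d/\ell)^\eta)\bigr)\Bigr). \]
\end{prop}
\begin{proof}
For bounded $d$ this follows from~(\ref{tail}). So we may assume that $\eps=d^{-1/7}+(d/\ell)^{1/3}$ is small. Declare the points of $D\setminus B$ safe, and integrate over $B\cup D$. Put
\[ W=(d+X)^s\one_{\rm safe}-(d+Y)_+^s-sd^{s-1}R .\]
We estimate $\int|W|$ on three sets.

The set $Z$ where $|v|^{-2}>d/\eps$ or $|R|+N>\eps d$ has area at most $K\eps/d$. Both $X$ and $Y$ satisfy the first bound in~(\ref{tail}), so $\int_Z(|X|^s+|Y|^s)\le K|Z|^{1-s}$. Also $\int_Z|R|\le K|Z|^{1/4}$. Hence $\int_Z|W|\le Kd^{s-1}\eps^{1-s}$.

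Off $Z$, (\ref{YY}) gives $|\tilde Y-Y|\le K\eps d$, and the integral of $|\tilde Y-Y|$ there is at most $K\eps^2$. Where in addition $|Y|\le\sqrt\eps\,d$, the block is safe. The mean value theorem gives $|W|\le Kd^{s-1}(\sqrt\eps\,|R|+|\tilde Y-Y|)$, which contributes at most $Kd^{s-1}\sqrt\eps$.

On the remaining set, $(d+X)^s\one_{\rm safe}$ lies between the two numbers $(d+Y\pm K\eps d)_+^s$. The function $\kappa\Re v^{-2}$ sends area on $\HH$ to the measure $\frac\kappa2y^{-2}dy$ on $\RR$. So the contribution of this set is at most
\[ Kd^{s-1}\int_{|t|>\sqrt\eps}\bigl[(1+t+K\eps)_+^s-(1+t-K\eps)_+^s+\eps\bigr]\frac{dt}{t^2}\le Kd^{s-1}\sqrt\eps .\]

It remains to evaluate $\int f\cdot((d+Y)_+^s-d^s)$. Since $|(1+t)_+^s-1-st|\le K|t|^{5/4}$, the part $f-f(x_0)$ contributes
\[ sd^{s-1}\int(f-f(x_0))Y+O(\|f\|d^{s-5/4}). \]
The distribution of $\Re v^{-2}$ on each half-circle is symmetric. So the constant $f(x_0)$ contributes, up to $O(\|f\|d^{s-2})$,
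\[ \frac\kappa2f(x_0)\,d^{s-1}\int_0^\infty\bigl[(1+t)^s+(1-t)_+^s-2\bigr]\frac{dt}{t^2}. \]
Integration by parts shows that the integral is $s(\psi(s)-\psi(1-s))=-\pi s\cot\pi s$, where $\psi$ is the digamma function. Adding the terms gives the claim.
\end{proof}

\subsection{Martingale estimates}

\paragraph{The depth process.}
Start at depth $S_0=d\ge1$ with a point $z\in B$ whose density $f_0$ is proportional to $|\Phi'|^2$ for some word $\Phi$. Let $S_n$ be the depth after $n$ blocks, $\mathcal F_n$ the $\sigma$-algebra of these blocks, and $\zeta$ the index of the first block which is not safe. The conditional density $f_n$ of $\mathcal T^nz$ has the same form as $f_0$. Thus $f_n\asymp1$, $\|f_n\|\le K$, and $\EE(f_{n+1}|\mathcal F_n)=\mathcal Lf_n$.

For a bounded linear functional $\Lambda$ put $u_\Lambda(f)=\sum_{j\ge0}\Lambda(\mathcal L^jf-f_*)$. By~(\ref{mix}) the numbers $u_\Lambda(f_n)$ are bounded, and
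\begin{equation}\label{poisson}
\EE(u_\Lambda(f_{n+1})|\mathcal F_n)=u_\Lambda(f_n)-\Lambda(f_n)+\Lambda(f_*).
\end{equation}
Define
\[ V_s(n)=\bigl(S_n^s+S_n^{s-1}u_{\Lambda_s}(f_n)\bigr)\one_{\zeta>n}=S_n^s\one_{\zeta>n}+O(1). \]
Splitting according to whether $|X|+N>d/2$, we get from~(\ref{N}) and~(\ref{tail})
\[ \int_B\bigl|(d+X)^{s-1}\one_{\rm safe}-d^{s-1}\bigr|\le K\bigl(d^{-1}+d^{s-2}\log d\bigr). \]
Combine this with~(\ref{poisson}) and Proposition~\ref{gen}, and decrease $\eta$ if needed. On the event $\{\zeta>n,\ S_n\le c\ell\}$ we obtain
\begin{equation}\label{incr}
\EE\bigl(V_s(n+1)-V_s(n)\,|\,\mathcal F_n\bigr)=S_n^{s-1}\Bigl(\Lambda_s(f_*)+O\bigl(S_n^{-\eta}+(S_n/\ell)^\eta\bigr)\Bigr).
\end{equation}

\begin{prop}\label{survive}
There are $d_*$ and $c_*>0$ such that for $1\le n\le c_*\ell$:

(a) $\PP(\zeta>n)\le K(d/n)^{\beta_\ell}$ for every $d\ge1$;

(b) $\PP(S_j>n\text{ for some }j<\zeta)\ge cn^{-\beta_\ell}$ if $d=d_*$;

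(c) $\PP(\zeta>n)\ge cn^{-\beta}$ if $d=d_*$ and $\ell=\infty$.
\end{prop}
\begin{proof}
Write $b=\beta_\ell$. Take $I$ with $\beta$ in its interior, and $\eta$ so small that $b\pm\eta\in I$. By~(\ref{incr}) there are $d_1$ and $c_1$ with the following property. When $d_1\le S_j\le c_1\ell$, the expected increment of $V_s$ is at least $cS_j^{s-1}$ for $s=b+\eta$, and at most $-cS_j^{s-1}$ for $s=b-\eta$.

Let $d_1\le d\le n\le c_1\ell$. Let $\nu$ be the first $j$ such that $j=\zeta$ or $S_j\notin[d_1,n]$. For fixed $n$ and $\ell$ each step has a definite chance of stopping, so $\EE\nu<\infty$. Put
\[ \rho=\PP(\nu<\zeta,\ S_\nu>n),\qquad \Sigma_s=\EE\sum_{j<\nu}S_j^{s-1}\ge n^{s-1}\EE\nu .\]
For $M\ge2$, (\ref{tail}) gives $\EE(S_\nu^s;S_\nu>Mn)\le K(Mn)^{s-1}\EE\nu$. Hence
\begin{equation}\label{stop}
n^s\rho-K\le\EE V_s(\nu)\le K+(Mn)^s\rho+K(Mn)^{s-1}\EE\nu .
\end{equation}

We apply optional stopping three times. For $s=b-\eta$ it gives $\Sigma_{b-\eta}\le Kd^{b-\eta}$. For $s=b+\eta$ it gives $c\Sigma_s\le\EE V_s(\nu)+K$. With a large fixed $M$, the last term of~(\ref{stop}) is absorbed by $c\Sigma_s$. Therefore
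\[ \Sigma_{b+\eta}\le K(1+n^{b+\eta}\rho),\qquad \EE\nu\le K(n^{1-b}+n\rho). \]
For $s=b$ we have $\Lambda_b(f_*)=0$, and so
\[ |\EE V_b(\nu)-d^b|\le K(1+\Sigma_{b-\eta}+\ell^{-\eta}\Sigma_{b+\eta})\le Kd^{b-\eta}+K(n/\ell)^\eta n^b\rho .\]
Also, (\ref{stop}) now reads $n^b\rho-K\le\EE V_b(\nu)\le K+Kn^b\rho$. If $n\le c_*\ell$ with $c_*$ small, these inequalities give $n^b\rho\le Kd^b$. If $d=d_*$ is large, they give $n^b\rho\ge c$. This proves (b).

Let $\zeta_1$ be the first $j$ such that $j=\zeta$ or $S_j<d_1$. Then
\[ \PP(\zeta_1>n)\le\rho+\EE\nu/n\le K(d/n)^b , \]
and the resulting bound is trivial if $d>n$ or $d<d_1$. At each visit to $[1,d_1)$, the next block begins with $(-,2,d_1)$, and so is unsafe, with probability at least $c$. The time from one visit to the next, or to $\zeta$, exceeds $n$ with probability at most $Kn^{-b}$, because $\int_B|X|^b\le K$. Allot the time $n/2$ to $\zeta_1$ and the time $n/(4j^2)$ to the $j$-th excursion. Then
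\[ \PP(\zeta>n)\le K(d/n)^b+K\sum_{j\ge1}\theta^j(j^2/n)^b , \]
which proves (a).

For (c), replace $X$ by $0$ where $|v|^{-2}>n$ or $|R|+N>n/2$. This affects a given step with probability at most $K/n$. Recall that $X=Y+R$ and that $Y$ has mean zero on half-circles. So the truncated increments have bounded conditional means, and conditional second moments at most $Kn$. By Kolmogorov's inequality, a process at depth greater than $n$ survives $cn$ more blocks with probability at least $1/2$. Now (c) follows from (b).
\end{proof}

\section{Main results: Proofs}

Let $z$ be uniformly distributed in $A$, and consider the point $\tau^{1-d}z$. We count blocks from the first entry of $z$ into $B$. Until then the depth grows by at most the entry time. So by~(\ref{N}) and Proposition~\ref{survive}(a), for $d\ge1$ and $n\le c_*\ell$,
\begin{equation}\label{upper}
\PP(\text{the depth stays positive during $n$ blocks})\le K(d/n)^{\beta_\ell}.
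\end{equation}

\paragraph{The limit drift: Theorem~\ref{C}.}
By Kac's formula, $\vartheta(\ell)=\mu_\ell(B)m_\ell$, where $m_\ell=\int_Bf_*X$. The numbers $\mu_\ell(B)=1/\int_Bf_*N$ tend to $\mu_\infty(B)$, since $N$ converges almost everywhere and satisfies~(\ref{N}). Lemma~\ref{mean} and~(\ref{ident}) give $\vartheta(\ell)\to\vartheta_0+\sigma$. By~(\ref{beta}), this limit equals $\sigma(1+\cot\pi\beta)$ and has the sign of $3/4-\beta$.

\paragraph{Finite orders: Theorem~\ref{B}.}
Take $n=\lfloor c_*\ell\rfloor$ in~(\ref{upper}), multiply by $|\tau^{1-d}A|$ and sum over $d$. This proves (a).

If $\beta>3/4$, then $m_\ell<0$ for large $\ell$. By the ergodic theorem the depth tends to $-\infty$ almost surely, which proves (c).

Let $\beta<3/4$, so that $m_\ell\ge c$. Start at depth $d_*$ with $z$ uniform in $B$. By Proposition~\ref{survive}(b), a depth of at least $c_*\ell$ is reached safely with probability at least $c\ell^{-\beta_\ell}$. It is enough to show that from there $\PP(\zeta=\infty)\ge c$.

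The functional $\Lambda(f)=\int_BfX$ is bounded uniformly in $\ell$, by Lemma~\ref{mean}. By~(\ref{poisson}) and~(\ref{tail}),
\[ M_n=S_n+u_\Lambda(f_n)-nm_\ell \]
is a martingale whose increments have conditional variances at most $K\ell$. The Dubins--Savage inequality~\cite{DuS} gives, for all $a,h>0$,
\[ \PP(M_0-M_n\ge h+aK\ell n\text{ for some }n)\le(1+ah)^{-1}. \]
Take $h=c_*\ell/2$ and $a=m_\ell/(2K\ell)$. With probability at least $c$, we then have $S_n\ge c_*\ell/3+nm_\ell/2$ for all $n$. On this event the $n$-th block can be unsafe only if it has at least that many letters. By~(\ref{N}), the probability that some block is so long is at most $K\sum_n(\ell+n)^{-4/3}$, which tends to $0$. This proves (b).

\paragraph{Neighborhoods of the limit Julia set: Theorem~\ref{A}.}
Let $\ell=\infty$ and $a_0=(-,2,0)$. The cell $\phi_{a_0}(A)$ is compactly contained in $A$. So it contains a point with itinerary $a_0a_0\ldots$, along which the depth is constant.

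Start at depth $d_*$ with $z$ uniform in $B$. If $\Phi$ is the word of the first $n$ blocks, call $\tau^{1-d_*}\Phi(B)$ the $n$-th cylinder. Its diameter is at most $K\theta^n$. If $\zeta>n$, it contains a point of $J_\infty$, obtained by continuing $\Phi$ with $a_0a_0\ldots$. Proposition~\ref{survive}(c) with $n\asymp\log1/r$ gives the lower bound for the area.

For the upper bound, note that a neighborhood of $J_\infty$ lies in $\tau^2\Omega$. So only depths $d\ge-1$ matter. The depths $d>n$ occupy an area of at most $K\theta^n$. Fix $-1\le d\le n$, and let $z$ be uniform in $A$. We claim that outside an event of probability $K\theta^n$ the following hold.
\begin{itemize}
\item For some $j\in[n,2n]$, block number $j+1$ begins with $a_0$.
\item For all $j\le2n$, the word $\Phi_j$ read up to the end of block $j$ satisfies $|\Phi_j(B)|\ge e^{-Kn}$.
\end{itemize}
The first statement follows from~(\ref{dist}). For the second, the bounds of Lemma~\ref{areas} remain summable when raised to the power $3/4$. So the partition of $A$ by the first $m$ phrases has $\sum|Z|^{3/4}\le K_1^m$ for some $K_1>1$. Its elements of area less than $K_1^{-8m}$ therefore have total area at most $K_1^{-m}$. Outside an exponentially unlikely event, $2n+1$ blocks are completed within $Kn$ phrases. The claim follows.

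When both statements hold, Koebe's theorem shows that $\Phi_j(A)\subset\Phi_n(A)$ contains the disk of radius $e^{-Kn}$ around $z$. If the depth has not stayed positive during $n$ blocks, then the open set $\tau^{1-d}\Phi_n(A)$ consists of escaping points. In that case $\dist(\tau^{1-d}z,J_\infty)\ge e^{-K'n}$. By~(\ref{upper}), the $e^{-K'n}$-neighborhood of $J_\infty$ has area at most $Kn^{-\beta}$.

\paragraph{Hausdorff measures.}
By the upper bound, $J_\infty$ is covered by $Kr^{-2}(\log1/r)^{-\beta}$ disks of radius $r$. This settles the cases $t\le\beta$.

Let $t>\beta$ and suppose that the measure is finite. Then there is $M$ such that $J_\infty$ has finite covers by open disks, with arbitrarily small radii $r_j$, for which $\sum r_j^2(\log1/r_j)^t\le M$. Fix such a cover, and start again at depth $d_*$ with $z$ uniform in $B$.

For $m$ a power of $2$, choose $m'\asymp m$ so that $m'$-th cylinders have diameter at most $e^{-2m}$. Let $\mathcal E_m\in\mathcal F_{m'}$ be the event that the $m'$-th cylinder meets a disk of the cover with $m\le\log1/r_j<2m$. Then $\PP(\mathcal E_m)\le KMm^{-t}$. Only finitely many of these events are non-empty, and for large $n$ they cover $\{\zeta>n\}$.

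Fix $s\in(\beta,1)$. By~(\ref{incr}) and Proposition~\ref{survive}(a),
\[ \EE(S_{m'}^s;\zeta>m')\le K\sum_{j\le m'}\PP(\zeta>j)\le Km^{1-\beta}. \]
Now use Proposition~\ref{survive}(c), then part (a) at the time $m'$, and then H\"older's inequality:
\begin{align*}
c\le n^\beta\,\PP(\zeta>n)&\le K\sum_m\EE\bigl(S_{m'}^\beta;\ \mathcal E_m,\ \zeta>m'\bigr)\\
&\le K\sum_m m^{(1-\beta)\beta/s}\,(Mm^{-t})^{1-\beta/s}.
\end{align*}
The sums are over the scales $m$ present in the cover. As $s\to1$, the exponent of $m$ tends to $(1-\beta)(\beta-t)<0$. Fix $s$ for which it is negative. Then the right side tends to zero with the largest radius of the cover. This contradiction completes the proof of Theorem~\ref{A}.

\begin{thebibliography}{99}
\bibitem{AL} A. Avila, M. Lyubich, Hausdorff dimension and conformal measures of Feigenbaum Julia sets, J. Amer. Math. Soc. 21 (2008), 305--363.
\bibitem{BKNS} H. Bruin, G. Keller, T. Nowicki, S. van Strien, Wild Cantor attractors exist, Ann. of Math. 143 (1996), 97--130.
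\bibitem{DuS} L. Dubins, L. Savage, A Tchebycheff-like inequality for stochastic processes, Proc. Nat. Acad. Sci. USA 53 (1965), 274--275.
\bibitem{DS} A. Dudko, S. Sutherland, On the Lebesgue measure of the Feigenbaum Julia set, Invent. Math. 221 (2020), 167--202.
\bibitem{EL} H. Epstein, J. Lascoux, Analyticity properties of the Feigenbaum function, Comm. Math. Phys. 81 (1981), 437--453.
\bibitem{GMPW} N. Georgiou, M. Menshikov, D. Petritis, A. Wade, Markov chains with heavy-tailed increments and asymptotically zero drift, arXiv:1806.07166.
\bibitem{Go} M. Gordin, The central limit theorem for stationary processes, Soviet Math. Dokl. 10 (1969), 1174--1176.
\bibitem{KKM} A. Korepanov, Z. Kosloff, I. Melbourne, Explicit coupling argument for non-uniformly hyperbolic transformations, Proc. Roy. Soc. Edinburgh A 149 (2019), 101--130.
\bibitem{LS1} G. Levin, G. \'Swi\k{a}tek, Dynamics and universality of unimodal mappings with infinite criticality, Comm. Math. Phys. 258 (2005), 103--133.
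\bibitem{LS2} G. Levin, G. \'Swi\k{a}tek, Hausdorff dimension of Julia sets of Feigenbaum polynomials with high criticality, Comm. Math. Phys. 258 (2005), 135--148.
\bibitem{LS3} G. Levin, G. \'Swi\k{a}tek, Measure of the Julia set of the Feigenbaum map with infinite criticality, Ergodic Theory Dynam. Systems 30 (2010), 855--875; arXiv:0705.0297.
\bibitem{LS4} G. Levin, G. \'Swi\k{a}tek, Limit drift for complex Feigenbaum mappings, Ergodic Theory Dynam. Systems, published online 2020; arXiv:1801.05303.
\bibitem{Ro} B. Rogozin, The distribution of the first ladder moment and height and fluctuation of a random walk, Theory Probab. Appl. 16 (1971), 575--595.
\end{thebibliography}

\end{document}
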